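\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Canonical covers of rational singularities]{The local cohomology of canonical covers of isolated rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh showed that in every dimension $d\ge3$ there is an isolated rational singularity of index six whose canonical cover has depth two. For every dimension and every index, we determine all possible lengths of the intermediate local cohomology modules of the canonical cover of an isolated rational singularity, eigenspace by eigenspace. The only restrictions are the Cohen--Macaulay property of the singularity itself, local duality, and one parity condition when $d\equiv3\pmod 4$. Every possibility is realized by a graded ring.
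\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $(R,\m)$ be an isolated rational singularity of dimension $d\ge 3$. By this we mean the local ring of a variety at a closed point, or an $\mathbb N$-graded ring finitely generated over $R_0=\Bbbk$, which has rational singularities and is regular away from $\m$. Suppose that $R$ has \emph{index} $n$, that is, the canonical module $\omega$ has finite order $n$ in the divisor class group. The \emph{canonical cover} of $R$ is
\[
\widetilde R=R\oplus\omega\oplus\omega^{(2)}\oplus\dots\oplus\omega^{(n-1)},
\]
where $\omega^{(j)}$ denotes the reflexive power. Its failure to be Cohen--Macaulay is recorded by the finite numbers
\[
h^i_j(R)=\dim_\Bbbk H^i_\m(\omega^{(j)}),\qquad 2\le i\le d-1,\quad j\in\Z/n .
\]
We call this array the \emph{table} of $R$. If $n\le2$ the table is zero, since $R$ and $\omega$ are Cohen--Macaulay. So we assume $n\ge3$.

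\subsection*{Previous results}
If $R$ is log terminal, then so is $\widetilde R$, and the table is zero \cite[\S5.2]{KM}. Singh \cite[Theorem 6.1]{Si} proved that rationality is not enough: for each $d\ge3$ there is a graded isolated rational singularity whose canonical cover has depth $2$. His examples are Segre products of index $6$, and their tables are concentrated in the rows $i=2$ and $i=d-1$.

Catanese and Wahl \cite{CW} found three-dimensional Cohen--Macaulay cones of other indices with non-Cohen--Macaulay canonical covers, but these cones are not rational. Related examples for families are due to Lee and Nakayama \cite[Example 7.9]{LN}. Recently Park and Shin \cite[Example 8.12]{PS} constructed a smoothing of a rational surface singularity of index $3$ whose total space is rational and $\Q$-Gorenstein, with non-Cohen--Macaulay canonical cover.

These results give particular examples. To my knowledge, it was not known which triples (dimension, index, depth) occur, or which lengths occur.

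\subsection*{Results}
We determine all tables.

\begin{thmA}\label{A}
Let $d\ge3$ and $n\ge3$. An array of nonnegative integers $h^i_j$, for $2\le i\le d-1$ and $j\in\Z/n$, is the table of an isolated rational singularity of dimension $d$ and index $n$ if and only if
\begin{enumerate}
\item $h^i_0=0$ for all $i$;
\item $h^i_j=h^{d+1-i}_{1-j}$ for all $i,j$;
\item $h^{(d+1)/2}_j$ is even if $d\equiv3\pmod4$ and $2j=1$ in $\Z/n$.
\end{enumerate}
Every such array is the table of an $\mathbb N$-graded isolated rational singularity.
\end{thmA}

\begin{corA}\label{B}
Fix $d\ge3$ and $n\ge3$, and let $R$ range over the isolated rational singularities of dimension $d$ and index $n$, or only over the graded ones.
\begin{enumerate}
\item[(a)] The possible depths of $\widetilde R$ are exactly $2,3,\dots,\fl{(d+1)/2}$ and $d$.
\item[(b)] Nonnegative integers $\ell_2,\dots,\ell_{d-1}$ occur as $\ell_i=\dim_\Bbbk H^i_\m(\widetilde R)$ if and only if $\ell_i=\ell_{d+1-i}$ for all $i$ and the following holds: if $d$ is odd and $\ell_{(d+1)/2}$ is odd, then $d\equiv1\pmod4$ and $n$ is odd.
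\end{enumerate}
\end{corA}

Singh's theorem is the case of index $6$ and depth $2$ in (a). For $d=3$, part (b) says that for every index $n\ge3$ the possible lengths of $H^2_\m(\widetilde R)$ are exactly the even numbers.

The necessity in Theorem \ref{A} is a short duality argument, and the parity condition is of the kind found by Walter \cite{Wal} for Pfaffian subschemes. The new content is the sufficiency. It is in the spirit of the theorem of Evans and Griffith \cite{EG} on normal domains with prescribed local cohomology, although we prescribe lengths and not module structures.

We use the section rings of $\Q$-divisors of Demazure and Watanabe \cite{De,W1}. As in the theory of smooth Seifert bundles \cite{Ko}, pairwise coprime denominators make the singularity isolated. Section \ref{rings} expresses the table of such a ring through finitely many line bundles on its Proj. Sections \ref{lattice} and \ref{prescribe} show that these line bundles can be prescribed almost freely. Section \ref{geometry} constructs line bundles with the required cohomology. Odd middle entries come from an Enriques manifold of dimension four.

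\subsection*{Conventions}
Let $X$ be a smooth projective variety of dimension $e$. A divisor $L$ on $X$ is \emph{acyclic} if $H^i(X,L)=0$ for all $i>0$. We write
\[
\mathbf h(L)=(h^1(X,L),\dots,h^{e-1}(X,L)),
\]
and abbreviate ``simple normal crossing'' to snc. The Kawamata--Viehweg theorem \cite[\S2.5]{KM} says that $K_X+\lceil A\rceil$ is acyclic if $A$ is an ample $\Q$-divisor whose fractional part has snc support.

\section{Necessity}\label{necessity}

We may localize at $\m$. Condition (1) holds because rational singularities are Cohen--Macaulay.

Let $U=\Spec R\setminus\{\m\}$, and let $E=H^d_\m(\omega)=H^{d-1}(U,\omega_U)$, the injective hull of $\Bbbk$. Let $p,q\ge1$ with $p+q=d-1$. We have $H^{p+1}_\m(\omega^{(j)})=H^p(U,\omega_U^{j})$. Since $\omega$ has depth $d$ and $q\le d-2$, restriction to $U$ gives
\[
\Ext^q_R(\omega^{(j)},\omega)\cong H^q(U,\omega_U^{1-j}).
\]
Local duality therefore says that the cup product
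\[
H^p(U,\omega_U^j)\times H^q(U,\omega_U^{1-j})\longrightarrow E
\]
is a perfect pairing of modules of finite length. This proves (2).

Suppose that $d\equiv3\pmod4$ and $2j\equiv1\pmod n$. Take $p=q=(d-1)/2$, which is odd, and fix an isomorphism $\omega_U^{2j}\cong\omega_U$. By graded commutativity of the cup product, we get a skew-symmetric perfect pairing of $H^p(U,\omega_U^j)$ with itself. Compose it with a $\Bbbk$-linear map $E\to\Bbbk$ that is nonzero on the socle. Every nonzero submodule of $E$ contains the socle, so the resulting skew-symmetric $\Bbbk$-bilinear form is nondegenerate. This proves (3).

\section{Graded rings from labelled divisors}\label{rings}

Let $X$ be a smooth projective variety of dimension $e\ge2$, with canonical divisor $K$. Let $m>n\ge3$ be coprime integers and let $P$ be a divisor. Let $B=\sum_l B_l$ be a reduced snc divisor whose prime components carry integer \emph{labels} $v_l$, with $0<v_l<m$ and $\gcd(v_l,m)=1$. For integers $0<a<m$ put
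\[
G(a)=aP+\sum_l\fl{av_l/m}B_l-\fl{an/m}(K+B).
\]
For $0\le c\le n-1$ let $I_c$ be the set of $0<a<m$ with $\fl{an/m}=c$. Finally put
\[
\Xi=mP+\sum_l v_lB_l-n(K+B).
\]
If $v$ is prime to $m$, then $\fl{av/m}+\fl{(m-a)v/m}=v-1$. Hence
\begin{equation}\label{sym}
G(a)+G(m-a)=K+\Xi .
\end{equation}

\begin{prop}\label{ring}
Suppose that $\OO_X$ is acyclic, $K+B$ is ample, $\Xi\sim0$, and $G(a)$ is acyclic for all $a\in I_0$. Then there is a graded isolated rational singularity $R$ of dimension $e+1$ and index $n$ with
\[
h^{i+1}_{-c}(R)=\sum_{a\in I_c}h^i(X,G(a))\qquad(1\le i\le e-1,\ \ 0\le c\le n-1).
\]
\end{prop}

\begin{proof}
By Dirichlet's theorem, choose distinct primes $r_l>m$ with $r_lv_l\equiv n\pmod m$, so large that
\[
\Omega=K+\sum_l(1-1/r_l)B_l
\]
is ample. The integer $p_l=(r_lv_l-n)/m$ is prime to $r_l$. Put $D=P+\sum_l(p_l/r_l)B_l$. Comparing coefficients gives
\begin{equation}\label{rel}
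mD-n\Omega=\Xi\sim0 .
\end{equation}
So $D$ is ample, and $R=\bigoplus_{a\ge0}H^0(X,\fl{aD})T^a$ is a normal graded ring of dimension $e+1$. Its punctured spectrum is \cite{De,W1}
\[
\pi\colon U=\Spec_X\bigoplus_{a\in\Z}\OO_X(\fl{aD})T^a\longrightarrow X .
\]

\emph{The singularity is isolated.} Work on an affine open subset of $X$ on which $P$ is trivialized and each $B_l$ has an equation $x_l$. The cover $Y$ defined by $z_l^{r_l}=x_l$ is smooth, because $B$ is snc. Let $\prod_l\mu_{r_l}$ act on $Y\times\Spec\Bbbk[u^{\pm1}]$ by $z_l\mapsto\zeta_lz_l$ and $u\mapsto u\prod_l\zeta_l^{-p_l}$. With $T=u\prod_l z_l^{p_l}$, the invariants of degree $a$ in $u$ are generated over $\OO_X$ by $T^a\prod_l x_l^{-\fl{ap_l/r_l}}$. So the quotient is the corresponding open subset of $U$. The character acting on $u$ is faithful, because the $r_l$ are distinct primes and $r_l\nmid p_l$. Thus the action is free, and $U$ is smooth.

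\emph{The index.} Let $\varphi$ be a rational top form on $X$ with divisor $K$. In the \'etale charts above, the ramification formula shows that $\psi=\varphi\wedge dT/T$ has divisor $\pi^*\Omega$. So for $f\in\Bbbk(X)^*$, the section $fT^a\psi^{j}$ of $\omega_U^j$ has divisor $\pi^*(\operatorname{div}f+aD+j\Omega)$. The graded module $\omega^{(j)}$ is free exactly when it has a homogeneous generator, hence exactly when $aD+j\Omega$ is a principal integral divisor for some $a$. This holds for $j=n$ by \eqref{rel}. Conversely, it forces $an+jm=0$, since $\Omega$ is ample, and then $n\mid j$. So the index is $n$.

\emph{Local cohomology.} The same computation gives $\pi_*\omega_U^j=\bigoplus_a\OO_X(\fl{aD+j\Omega})$. As $\pi$ is affine, we obtain Watanabe's formula
\[
H^{i+1}_\m(\omega^{(-c)})_a=H^i(X,\fl{\Gamma}),\qquad \Gamma=aD-c\Omega,\quad i\ge1 .
\]
Put $k=na-cm$, so that $\Gamma$ is numerically equivalent to $(k/m)\Omega$. There are five cases.
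\begin{itemize}
\item If $k<0$, then $\fl\Gamma=-\lceil-\Gamma\rceil$ has no cohomology in degrees less than $e$, by Kawamata--Viehweg vanishing and Serre duality.
\item If $k=0$, then $(a,c)$ is a multiple of $(m,n)$, so $\fl\Gamma\sim0$.
\item If $k=m$, then $(a,c+1)$ is a multiple of $(m,n)$, so $\fl\Gamma\sim K$.
\item If $k>m$, then $\fl\Gamma=K+\lceil\Gamma-\Omega\rceil$ is acyclic by Kawamata--Viehweg vanishing. The equality holds because the coefficient of $B_l$ in $\Gamma$ lies in $r_l^{-1}\Z$.
\item If $0<k<m$, which for $0\le c\le n-1$ means $a\in I_c$, write
\[
\Gamma=aP-c(K+B)+\sum_l\Bigl(\frac{av_l}m-\frac{k}{mr_l}\Bigr)B_l .
\]
Here $av_l/m\notin\Z$ and $0<k/(mr_l)<1/m$. So $\fl\Gamma=G(a)$.
\end{itemize}
In the first four cases $\mathbf h(\fl\Gamma)=0$. This proves the formula for the table.

\emph{Rationality.} Take $c=0$. The formula shows that $R$ is Cohen--Macaulay. The case $k=m$ cannot occur, so $\fl{aD}$ is acyclic for all $a\ge0$. Thus $H^{e+1}_\m(R)$ lies in negative degrees. A normal graded Cohen--Macaulay ring with this property and with smooth punctured spectrum has rational singularities, by the criterion of Flenner and Watanabe \cite{Fl}, \cite[Theorem 2.2]{W2}.
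\end{proof}

\begin{example}
Let $X=\PP^1\times\PP^1$, $n=3$, $m=7$, and $P=(-2t,-1)$ with $t\ge1$. Let $B$ consist of three curves of class $(0,1)$ with label $2$ and a general curve of class $(7t-3,2)$ with label $5$. Then $K+B=(7t-5,3)$ and $\Xi\sim0$. We have $I_0=\{1,2\}$, $I_1=\{3,4\}$, and
\[
G(1)=(-2t,-1),\quad G(2)=(3t-3,0),\quad G(3)=(t-1,-2),\quad G(4)=(-t-1,0).
\]
We obtain a three-dimensional isolated rational singularity of index $3$ with $\dim_\Bbbk H^2_\m(\widetilde R)=2t$.
\end{example}

\section{A lattice lemma}\label{lattice}

Fix $n\ge3$. In terms of $c=-j$, the symmetry $j\mapsto1-j$ becomes $c\mapsto n-1-c$. The set
\[
C=\{c\in\Z:(n-1)/2<c\le n-2\}
\]
contains one element from each two-element orbit other than $\{0,n-1\}$. It is empty for $n=3$. For $c\in C$ put $s_c=2c+1-n$, so that $1\le s_c\le n-3$.

Choose an irrational number $\alpha$ slightly less than $1/(2n-2)$, and put
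\[
\beta=1-(2n-3)\alpha,\qquad\gamma=n\alpha-\tfrac12 .
\]
As $\alpha$ tends to $1/(2n-2)$, so do $\beta$ and $\gamma$. We may therefore assume
\[
0<\gamma<\alpha<\beta,\qquad(n-3)\beta<\tfrac12 .
\]
For $c\in C$ put $y_c=\frac12+s_c\alpha$. This is an irrational number in $(\frac12,1)$. We have $ny_c=c+\frac12+s_c\gamma$, so $\fl{ny_c}=c$.

Let $\epsilon=2$ if $n$ is odd and $\epsilon=1$ if $n$ is even. For each odd integer $v\ge1$ define
\[
w_v=\Bigl(\frac{v-n}\epsilon,\ \bigl(\fl{vy_c}-c\bigr)_{c\in C}\Bigr)\in\Z\oplus\Z^C .
\]

\begin{lemma}\label{monoid}
There is a finite set $V$ of odd positive integers such that the $w_v$ with $v\in V$ generate the group $\Z\oplus\Z^C$, and $\sum_{v\in V}b_vw_v=0$ for some integers $b_v>0$.
\end{lemma}

\begin{proof}
Write $\langle x\rangle=\fl{x+\frac12}$ and $\rho(x)=x-\langle x\rangle$. For odd $v$,
\begin{equation}\label{floor}
\fl{vy_c}=\frac{v-1}2+\langle s_cv\alpha\rangle=c+(v-n)y_c+s_c\gamma-\rho(s_cv\alpha).
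\end{equation}
The numbers $v\alpha$, for $v$ odd and positive, are dense modulo $1$.

\emph{The $w_v$ generate the group.} By \eqref{floor}, $w_{v+2}-w_v=(2/\epsilon,f(v\alpha))$, where $f$ is the $1$-periodic step function with coordinates
\[
f_c(\tau)=1+\langle s_c(\tau+2\alpha)\rangle-\langle s_c\tau\rangle .
\]
By density, the group generated by the $w_v$ contains $(0,f(\tau^+)-f(\tau^-))$ for every $\tau$. Take $\tau=1/(2s_c)$. The terms involving $\alpha$ are continuous there, since $\alpha$ is irrational. So the jump of $f$ is $-1$ in coordinate $c$, and $0$ in every coordinate $c'<c$. These vectors generate $0\oplus\Z^C$. Finally, $w_{n+\epsilon}$ has first coordinate $1$.

\emph{The $w_v$ span $\mathbb R\oplus\mathbb R^C$ as a convex cone.} It suffices to show that a linear form $\lambda=(\lambda_0,(\lambda_c))$ with $\lambda(w_v)\ge0$ for all $v$ is zero. By \eqref{floor},
\[
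\lambda(w_v)=\kappa(v-n)+\sigma\gamma-\Phi(v\alpha),
\]
where
\[
\kappa=\lambda_0/\epsilon+\sum_{c\in C}\lambda_cy_c,\qquad\sigma=\sum_{c\in C}\lambda_cs_c,\qquad\Phi(\tau)=\sum_{c\in C}\lambda_c\,\rho(s_c\tau).
\]
Letting $v\to\infty$ gives $\kappa\ge0$. Since $\Phi(\tau)=\sigma\tau$ for $|\tau|\le\beta$, the values $v=1$ and $v=2n-3$ give
\[
-(n-1)\kappa-\sigma(\alpha-\gamma)\ge0,\qquad(n-3)\kappa+\sigma(\beta+\gamma)\ge0 .
\]
The first inequality shows $\sigma\le0$. Their sum is $-2\kappa+\sigma(\beta-\alpha+2\gamma)\ge0$. Hence $\kappa=\sigma=0$.

By density, $\Phi\le0$ at all its points of continuity. Since $\int_0^1\Phi=0$, it vanishes at all of them. If $c\in C$ were the largest index with $\lambda_c\ne0$, then $\Phi$ would jump by $-\lambda_c$ at $1/(2s_c)$, which is impossible. So $\lambda_c=0$ for all $c\in C$, and $\kappa=0$ gives $\lambda_0=0$.

Now choose a finite set $V$ whose vectors generate the group and span the whole space as a cone. Then $-\sum_{v\in V}w_v$ is a nonnegative rational combination of these vectors. Clearing denominators gives the required relation.
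\end{proof}

\section{Prescribing the line bundles}\label{prescribe}

For odd $n$ put $c_0=(n-1)/2$. This corresponds to the self-dual column $2j=1$ of the table.

\begin{prop}\label{real}
Let $X$ be a smooth projective variety of dimension $e\ge2$ with $\OO_X$ acyclic. Let $n\ge3$, and let $L_c$, for $c\in C$, be arbitrary divisors on $X$. Suppose we are in one of the following cases.
\begin{enumerate}
\item[(0)] $n$ is even.
\item[(I)] $n$ is odd, and we are given a divisor $N$ and a reduced snc divisor $S$ such that $Q=2N-K-S$ is acyclic.
\item[(II)] In addition to \textup{(I)}, we are given a divisor $\theta$ with $2\theta\sim K$ such that $N-\theta-S$ is acyclic.
\end{enumerate}
Then there is a graded isolated rational singularity $R$ of dimension $e+1$ and index $n$ such that, for $1\le i\le e-1$, we have $h^{i+1}_{-c}(R)=h^i(L_c)$ for all $c\in C$, and
\[
h^{i+1}_{-c_0}(R)=\begin{cases}h^i(N)+h^{e-i}(N)&\text{in case \textup{(I)}},\\ h^i(N)+h^{e-i}(N)+h^i(\theta)&\text{in case \textup{(II)}}.\end{cases}
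\]
\end{prop}

\begin{proof}
We construct data for Proposition \ref{ring}. In case (0) put $S=0$ and ignore $N$ and $Q$.

\emph{Step 1: the data.} The divisor $B$ will consist of $S$, one or two auxiliary very ample divisors, and a very ample divisor $B_v$ with label $v$ for each $v$ in the set $V$ of Lemma \ref{monoid}. The other choices are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{case}&m&P&\text{label on }S&\text{auxiliary labels}\\\hline
(0)&\text{prime}&0&\text{none}&m-2\\
\text{(I)}&\text{prime}&Q&2&m-2\\
\text{(II)}&\text{power of }2&N-\theta-S&m-1&\frac m2-1,\ \ \frac m2-(2n-3)
\end{array}
\]
Choose a very ample divisor $A$ such that $A+P$ and $A+P+S$ are ample, and such that $A+L-K$ and $A-L$ are ample for each $L$ among $P,Q,N$ and the $L_c$. Each auxiliary divisor is taken in the class $6A$.

For $c\in C$ let $a_c$ be an odd integer with $|a_c-my_c|\le1$. Throughout, $m$ is sufficiently large in terms of $n$, $\alpha$ and $V$. Then $n$ and all labels are prime to $m$, the elements of $V$ are less than $m/2$, and the auxiliary labels exceed $m/3$. As $y_c$ is irrational, we also have $\fl{va_c/m}=\fl{vy_c}$ for $v\in V\cup\{n\}$. In particular $a_c\in I_c$.

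\emph{Step 2: solving for the $B_v$.} We impose the equations $G(a_c)\sim L_c$ for $c\in C$, and one more equation:
\[
(0)\ \ \Xi\sim0,\qquad\text{(I)}\ \ G(\tfrac{m+1}2)\sim N,\qquad\text{(II)}\ \ G(\tfrac m2)\sim\theta .
\]
The coefficient of $B_v$ in $G(a_c)$ is $\fl{vy_c}-c$. In the last equation its coefficient is $v-n$ in case (0), and $\frac{v-1}2-\frac{n-1}2$ otherwise. So the system has the form
\[
\sum_{v\in V}w_v\otimes[B_v]=\text{a given element of }(\Z\oplus\Z^C)\otimes\Pic X .
\]
By Lemma \ref{monoid} it has a solution, and adding $\mu b_vA$ to each $B_v$ gives another solution. For $\mu\gg0$ all the classes $B_v$ are very ample and $K+B$ is ample. Take general members of these classes, and general auxiliary divisors. Then $B$ is reduced and snc by Bertini's theorem.

\emph{Step 3: special values of $G$.} Say that a label $v$ \emph{jumps at} $a$ if $\fl{(a+1)v/m}>\fl{av/m}$. If $a$ and $a+1$ lie in the same $I_c$, then
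\begin{equation}\label{step}
G(a+1)-G(a)=P+(\text{the sum of the components whose labels jump at }a).
\end{equation}
In all cases $G(1)=P$, which is acyclic.

In case (I), the label $2$ jumps at $(m-1)/2$ and no odd label does. So
\[
G(\tfrac{m-1}2)\sim N-Q-S=K-N,
\]
and \eqref{sym} gives $\Xi\sim0$.

In case (II), \eqref{sym} with $a=m/2$ gives $\Xi\sim0$. The only label that jumps at $1$ or at $m/2$ is $m-1$, since the others are odd and less than $m/2$. Using \eqref{step} and \eqref{sym}, we get
\[
G(2)=2P+S\sim Q,\qquad G(\tfrac m2+1)\sim\theta+P+S=N,\qquad G(\tfrac m2-1)\sim K-N .
\]

\emph{Step 4: the other values of $G$.} We first show the following.
\begin{quote}
$(\ast)$ If $a<a'$ lie in the same $I_c$, and an auxiliary label jumps at $a$ or at $a'-1$, then $G(a')-G(a)-A$ is nef.
\end{quote}
Put $t=a'-a$. The label in question exceeds $m/3$, so it jumps at least $1+\fl{(t-1)/3}\ge t/3$ times in these $t$ steps. It thus contributes at least $2t\ge t+1$ copies of $A$ to $G(a')-G(a)$. By \eqref{step}, the rest of each step is $P$ or $P+S$, plus a nef divisor. As $A+P$ and $A+P+S$ are ample, $(\ast)$ follows.

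Next we locate jumps. In cases (0) and (I), the label $m-2$ jumps at every $a$ with $1\le a\le m-2$ except $(m-1)/2$. In particular it jumps at $1$, $(m+1)/2$, $a_c-1$ and $a_c$.

In case (II), write $\{x\}$ for the fractional part. The label $v=m/2-1$ jumps at $a$ if and only if $\{av/m\}\ge\frac12+\frac1m$. For $a=2$ and $a=m/2+1$, this fractional part is $1-2/m$ and $1-1/m$. For the odd integer $a=a_c$ it tends, as $m\to\infty$, to
\[
\{\tfrac12-y_c\}=1-s_c\alpha>\tfrac12 .
\]
So $v$ jumps at $2$, $m/2+1$ and $a_c$. The label $v'=m/2-(2n-3)$ jumps at $a_c-1$ if and only if $\{a_cv'/m\}<v'/m$. The right side tends to $\frac12$, and the left side tends to
\[
\{\tfrac12-(2n-3)y_c\}=s_c\beta<\tfrac12 .
\]
So $v'$ jumps at $a_c-1$.

Now apply $(\ast)$, the choice of $A$, and Kodaira vanishing.
\begin{itemize}
\item In $I_0$, the divisor $G(a)-K$ is ample for $a>1$ in cases (0) and (I), and for $a>2$ in case (II). With Step 3, this shows that $G(a)$ is acyclic for all $a\in I_0$.
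\item In $I_c$ with $c\in C$, the divisor $G(a)-K$ is ample for $a>a_c$, and $-G(a)$ is ample for $a<a_c$. So $\mathbf h(G(a))=0$ unless $a=a_c$.
\item In $I_{c_0}$, the divisor $G(a)-K$ is ample for $a>(m+1)/2$ in case (I), and for $a>m/2+1$ in case (II). The set $I_{c_0}$ is stable under $a\mapsto m-a$. By \eqref{sym} and Serre duality, the only contributions come from $N$ and $K-N$, and from $\theta$ in case (II).
\end{itemize}
Proposition \ref{ring} now gives the result.
\end{proof}

\section{Line bundles with prescribed cohomology}\label{geometry}

\begin{prop}\label{geom}
Let $e\ge2$. Let $\mathbf u_c$ be finitely many vectors in $\Z_{\ge0}^{e-1}$, and let $\mathbf t=(t_i)\in\Z_{\ge0}^{e-1}$ satisfy $t_i=0$ for $i>e/2$. Then there are a smooth projective variety $X$ of dimension $e$ with $\OO_X$ acyclic, divisors $L_c$ and $N$, and a reduced snc divisor $S$ such that
\[
\mathbf h(L_c)=\mathbf u_c,\qquad\mathbf h(N)=\mathbf t,\qquad 2N-K_X-S\ \text{ is acyclic}.
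\]
If $4\mid e$, we can also arrange that there is a divisor $\theta$ with $2\theta\sim K_X$ such that $N-\theta-S$ is acyclic, $h^{e/2}(\theta)=1$, and $h^i(\theta)=0$ for $i\ne e/2$.
\end{prop}

We use the following standard facts. If $f\colon X'\to X$ is the blow-up of a smooth center of codimension $g$ in a smooth variety, with exceptional divisor $\Sigma$, then
\begin{equation}\label{blow}
K_{X'}=f^*K_X+(g-1)\Sigma,\qquad Rf_*\OO_{X'}(l\Sigma)=\OO_X\quad(0\le l\le g-1).
\end{equation}
In particular, acyclicity of the structure sheaf is preserved. If $g$ is odd and $2\theta\sim K_X$, then $\theta'=f^*\theta+\frac{g-1}2\Sigma$ satisfies $2\theta'\sim K_{X'}$ and has the same cohomology as $\theta$.

\begin{proof}[Proof for $e=2,3$]
We first find a smooth projective rational variety $Y$ of dimension $e-1$ with divisors realizing any finite list of prescribed values $(h^1,\dots,h^{e-1})=(u_1,\dots,u_{e-1})$.

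For $e=2$, take $Y=\PP^1$ and $\OO(-u_1-1)$.

For $e=3$, let $Y$ be the blow-up of $\PP^1\times\PP^1$ at sufficiently many distinct points, with exceptional curves $E_l$. Let $M$ be the pullback of $\OO(u_2-1,0)$ plus $2(E_1+\dots+E_{u_1})$. By \eqref{blow}, the divisor $M-(E_1+\dots+E_{u_1})$ is acyclic with $h^0=u_2$. As $M$ has degree $-2$ on each of these curves, $h^0(M)=u_2$ and $h^1(M)=u_1$. So $K_Y-M$ has $(h^1,h^2)=(u_1,u_2)$.

Now let $X=Y\times\PP^1$, and let $L_c$ and $N$ be pullbacks of such divisors. Let $S$ be the sum of three distinct fibers of $X\to\PP^1$. Then $2N-K_X-S$ has degree $-1$ on the fibers of $X\to Y$, so it is acyclic.
\end{proof}

\begin{proof}[Proof for $e\ge4$]
We start from a variety $X_0$ and blow it up, making one independent modification for each required dimension of cohomology.

\emph{Step 0: the starting variety.} If $4\nmid e$, let $X_0=\PP^e$, and ignore all statements about $\theta$ and $P$ below.

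If $4\mid e$, we use an Enriques manifold found by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite[Proposition 4.1]{BNS} and by Oguiso and Schr\"oer \cite{OS}. There is a smooth projective fourfold $Z$ such that $K_Z$ has order $3$ and the associated \'etale triple cover $\widetilde Z$ is a generalized Kummer fourfold. It is built from the elliptic curve with $j$-invariant $0$ and torsion points on it, so it is defined over $\overline\Q$, and hence over $\Bbbk$.

The numbers $h^i(\OO_{\widetilde Z})$ are $1,0,1,0,1$, and
\[
h^i(\OO_{\widetilde Z})=h^i(\OO_Z)+h^i(K_Z)+h^i(2K_Z).
\]
Each of these three line bundles has Euler characteristic $1$, and $h^0(\OO_Z)=h^4(K_Z)=1$. So $\OO_Z$ is acyclic, and the cohomology of $2K_Z$ is one-dimensional and lies in degree $2$. Put $X_0=Z^{e/4}$ and $\theta=2K_{X_0}$, so that $2\theta\sim K_{X_0}$. By the K\"unneth formula, $\OO_{X_0}$ is acyclic and $\theta$ has the required cohomology.

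Make a list of \emph{tasks} $(L,i)$, where $L$ is one of the symbols $L_c$, $N$. List $(L_c,i)$ as many times as the $i$th entry of $\mathbf u_c$, and list $(N,i)$ exactly $t_i$ times. Each task will contribute $1$ to $h^i(L)$. Give each task a type and an integer $b$ with $1\le b\le e-3$:
\begin{itemize}
\item type 1 if $i$ is odd and $i\le e-3$, with $b=i$;
\item type 2 for all other $i\le e-2$, with $b=e-1-i$;
\item type 3 if $i=e-1$, with $b=1$.
\end{itemize}
No task of $N$ has type 3, since $e/2\le e-2$.

If $e$ is even, then $b$ is always odd. The centers blown up below have codimensions $e-1$, $e-b$ and $3$, which are then all odd. So when $4\mid e$, we carry $\theta$ along as described after \eqref{blow}, and its cohomology does not change.

\emph{Step 1: a subvariety for each task.} Choose pairwise disjoint smooth connected curves in $X_0$, one for each task, and blow them up. For a given task, let $E$ be its exceptional divisor. In a fiber $\PP^{e-2}$ of $E$ choose a linear subspace $\Lambda$, of dimension $b$ for type 1 and of dimension $1$ for types 2 and 3. Blow up all the $\Lambda$ to obtain $X_1$.

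For a given task, let $E_1$ be the strict transform of $E$ and let $E_2$ be the exceptional divisor over $\Lambda$. They meet transversally in a variety $W$, which is a projective bundle over $\Lambda$ with fibers of dimension $e-2-\dim\Lambda\ge1$. Let $\eta\in\Pic W$ be the pullback of the hyperplane class of $\Lambda$. Then $(E_1+E_2)|_W=-\eta$, and $E_2$ has degree $-1$ on the fibers. So $E_1$ and $E_2$ generate $\Pic W$.

Let $\mathbf W$ be the disjoint union of all the $W$. The divisors $E_1+E_2$ of different tasks are disjoint, so
\begin{equation}\label{pic}
\Pic X_1\to\Pic\mathbf W\quad\text{is surjective.}
\end{equation}
On each $W$ fix a very ample class $\xi$ of degree $1$ on the fibers. After adding a multiple of $\eta$ to $\xi$, we may assume that $\xi-K_W-2(b+1)\eta$ is globally generated.

\emph{Step 2: making $\mathbf W$ contractible.} Let $H$ be very ample on $X_1$ with $\mathcal I_{\mathbf W}(H)$ globally generated. Let $r\ge2$ be a large integer, to be fixed in Step 3. Let $\sigma\colon X_2\to X_1$ be the blow-up of the intersection of $\mathbf W$ with a general member of $|rH|$, with exceptional divisor $F$.

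We keep the names $W,E_1,E_2$ for the strict transforms. The new $W$ is isomorphic to the old one and is still the transversal intersection of the smooth divisors $E_1$ and $E_2$. Also $F|_W=rH|_W$. So the conormal bundle of $W$ in $X_2$ is $\OO(J_1)\oplus\OO(J_2)$, where
\[
J_k=-E_k|_W=rH|_W+(\text{a class independent of }r).
\]
Write $K$ for $K_{X_2}$. By adjunction, $K|_W=K_W+J_1+J_2$.

The divisor $M=r\sigma^*H-F$ is globally generated, and it is trivial on $\mathbf W$. It has positive degree on every curve not contained in $\mathbf W$. To see this, write $M=(r-1)\sigma^*H+(\sigma^*H-F)$. The second term is generated away from $\mathbf W$ by the sections of $\mathcal I_{\mathbf W}(H)$, and it is positive on the curves contracted by $\sigma$.

Hence $M$ is the pullback of an ample divisor under a birational morphism $\phi\colon X_2\to\overline X$ to a normal projective variety. This morphism contracts the components of $\mathbf W$ to distinct points and is an isomorphism elsewhere.

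Call a divisor $L$ on $X_2$ \emph{admissible} if, on every $W$, the class $L|_W+l_1J_1+l_2J_2$ is acyclic whenever $l_1,l_2\ge0$ and $l_1+l_2\ge1$. For admissible $L$ and $\mu\gg0$ we claim:
\begin{enumerate}
\item[(i)] restriction $H^p(X_2,L+\mu M)\to H^p(\mathbf W,L|_{\mathbf W})$ is bijective for all $p>0$;
\item[(ii)] if $L|_{\mathbf W}$ is globally generated, then so is $L+\mu M$.
\end{enumerate}
Indeed, admissibility says that $\OO(L)\otimes\mathcal I_W^l/\mathcal I_W^{l+1}$ has no higher cohomology for $l\ge1$. By the theorem on formal functions, the stalk of $R^p\phi_*\OO(L)$ at $\phi(W)$ maps onto $H^0(W,L|_W)$ for $p=0$, and isomorphically to $H^p(W,L|_W)$ for $p>0$. Now (i) and (ii) follow from Serre's vanishing and global generation theorems on $\overline X$.

\emph{Step 3: divisors on $X_2$.} For each task of type 2 or 3, fix a linear subspace $\Pi=\PP^b$ in a fiber $\PP^{e-3}$ of $W\to\Lambda$.

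By \eqref{pic}, we may choose classes $L_c$, $N$ and $S'$ on $X_2$ with any prescribed restrictions to $\mathbf W$. On the component $W$ of a task $(L,i)$, we require
\[
L|_W=\begin{cases}-(b+1)\eta&\text{type 1},\\ K|_W+(b+1)\xi&\text{type 2},\\ K|_W&\text{type 3},\end{cases}
\]
and we require all the other divisors among the $L_c$ and $N$ to restrict to $K|_W$. The restriction of $S'$ is given in the table below. Put
\[
S=S'+\sum_{\text{tasks of $N$ of type 1}}(E_1+E_2),\qquad Q=2N-K-S,\qquad P=N-\theta-S .
\]
Using $2P\sim Q-S$ and $(K+E_1+E_2)|_W=K_W$, we find the following restrictions to $W$.
\[
\begin{array}{c|c|c|c}
\text{task}&S'&Q&2P\\\hline
\text{not of }N&0&K&K\\
\text{of $N$, type 1}&\xi-K_W-2(b+1)\eta&-\xi&J_1+J_2-\xi-S'\\
\text{of $N$, type 2}&(b+2)\xi&K+b\xi&K-2\xi
\end{array}
\]

On each $W$, each of $L_c,N,S',Q,P$ is numerically $\nu rH|_W$ plus a class independent of $r$, with $\nu\in\{0,1,2\}$. By Kodaira vanishing we can fix $r$ so large that all these divisors are admissible, and that all the restrictions with $\nu>0$ are acyclic.

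For $L_c,N,Q,P$, the only restrictions with $\nu=0$ occur on components of type 1, and they are $-\xi$ and $-(b+1)\eta$. The class $-\xi$ has no cohomology, as it has degree $-1$ on the fibers of $W\to\Lambda$. The class $-(b+1)\eta$ has the cohomology of $\OO_{\PP^b}(-b-1)$, which is one-dimensional and lies in degree $b=i$.

Adding multiples of $M$ does not change restrictions to $\mathbf W$. First add a multiple of $M$ to $S'$ to make it globally generated, using (ii). Let $S'$ now denote a general member of this class. By Bertini's theorem, $S$ is a reduced snc divisor and $S'$ is transversal to every $\Pi$. Next add large multiples of $M$ to the $L_c$ and to $N$, and hence to $Q$ and $P$. By (i), $Q$ and $P$ are acyclic, and for $L$ among the $L_c$ and $N$, restriction gives
\begin{equation}\label{typeone}
H^p(X_2,L)\cong\bigoplus_{W\text{ of type 1}}H^p(W,L|_W)\qquad(p>0).
\end{equation}
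The dimension of this space is the number of tasks $(L,p)$ of type 1.

\emph{Step 4: the tasks of types 2 and 3.} Let $f\colon X\to X_2$ be the blow-up of all the $\Pi$, and let $\Delta=K_X-f^*K$ be the exceptional divisor given by \eqref{blow}. For $L$ among the $L_c$ and $N$, let $\Sigma_L$ be the sum of the exceptional prime divisors that belong to tasks of $L$. The divisors we want are
\[
\widehat L=f^*L+\Delta+\Sigma_L,\qquad\widehat S=f^*S+\Sigma_N,\qquad\widehat\theta=f^*\theta+\tfrac12\Delta .
\]
The divisor $\widehat S$ is reduced and snc, because each $\Pi$ is transversal to $S'$ and disjoint from the rest of $S$. We compute
\[
2\widehat N-K_X-\widehat S=f^*Q+\Delta+\Sigma_N,\qquad\widehat N-\widehat\theta-\widehat S=f^*P+\tfrac12\Delta .
\]
The second divisor is acyclic by \eqref{blow}.

Let $\Sigma$ be the exceptional divisor over some $\Pi$. It is a $\PP^{e-b-1}$-bundle over $\Pi$. For any divisor $L'$ on $X_2$, adjunction gives $(f^*L'+\Delta+\Sigma)|_\Sigma=K_\Sigma+f^*(L'-K)|_\Sigma$. Therefore
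\begin{equation}\label{exc}
H^p(\Sigma,f^*L'+\Delta+\Sigma)=H^{p-(e-b-1)}\bigl(\Pi,K_\Pi+(L'-K)|_\Pi\bigr).
\end{equation}
For $L'=Q$ and a task of $N$, which has type 2, the line bundle on the right is $\OO_{\PP^b}(-1)$ and has no cohomology. As $f^*Q+\Delta$ is acyclic by \eqref{blow}, so is $2\widehat N-K_X-\widehat S$.

For $L'=L$ and a task $(L,i)$, the line bundle on the right of \eqref{exc} is $\OO_{\PP^b}$ for type 2 and $\OO_{\PP^1}(-2)$ for type 3. In both cases \eqref{exc} is one-dimensional for $p=i$ and zero otherwise. Consider the sequence
\[
0\to\OO_X(f^*L+\Delta)\to\OO_X(\widehat L)\to\OO_{\Sigma_L}(\widehat L)\to0 .
\]
By \eqref{blow}, $H^p(X,f^*L+\Delta)=H^p(X_2,L)$. For $p>0$ this group injects into $H^p(X,\widehat L)$. Indeed, the components $W$ of type 1 are disjoint from all the $\Pi$, so the isomorphism \eqref{typeone} factors through $H^p(X,\widehat L)$. Hence all connecting maps vanish, and for $p>0$ the number $h^p(\widehat L)$ equals the total number of tasks $(L,p)$. Thus $\mathbf h(\widehat L_c)=\mathbf u_c$ and $\mathbf h(\widehat N)=\mathbf t$.
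\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Necessity was proved in Section \ref{necessity}. Let $(h^i_j)$ satisfy (1)--(3), and put $e=d-1$. For $c\in C$ let $\mathbf u_c=(h^2_{-c},\dots,h^{e}_{-c})$.

If $n$ is even, put $\mathbf t=0$. If $n$ is odd, put $q_i=h^{i+1}_{-c_0}$ for $1\le i\le e-1$. Then $q_i=q_{e-i}$ by (2). Let $t_i=q_i$ for $i<e/2$, let $t_i=0$ for $i>e/2$, and let $t_{e/2}=\fl{q_{e/2}/2}$ if $e$ is even.

Take the variety and divisors given by Proposition \ref{geom}, and apply Proposition \ref{real} as follows. If $n$ is even, use case (0). If $n$ is odd, $e$ is even and $q_{e/2}$ is odd, then (3) forces $4\mid e$, and we use case (II). Otherwise use case (I).

We obtain a graded isolated rational singularity $R$ of dimension $d$ and index $n$. Its table agrees with the given array in the columns $j=-c$ for $c\in C$, in the column $j=-c_0$ if $n$ is odd, and in the column $j=0$. These columns meet every orbit of $j\mapsto1-j$. Both arrays satisfy (2), so they are equal.
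\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
We have $\dim_\Bbbk H^i_\m(\widetilde R)=\sum_jh^i_j(R)$, so (2) gives $\ell_i=\ell_{d+1-i}$. For odd $d$, the entries of the middle row occur in equal pairs, except for the entry with $2j=1$. That entry exists only for odd $n$, and it is even if $d\equiv3\pmod4$. This proves necessity in (b).

For sufficiency, if $n$ is odd, put the whole sequence $(\ell_i)$ in the column with $2j=1$. If $n$ is even, let $h^i_2$ be $\ell_i$, $\ell_i/2$ or $0$ according as $i$ is less than, equal to or greater than $(d+1)/2$, and define the column $j=-1$ by (2). In both cases set all other entries to zero and apply Theorem \ref{A}.

Finally, the depth of $\widetilde R$ is the least $i$ with $\ell_i\ne0$, or $d$ if there is none. So (a) follows from (b).
\end{proof}

\end{document}
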